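# The 3k−4 theorem for dense sets modulo a prime and in connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3k−4 conjecture modulo a prime concerns sets with |A+B| = |A|+|B|+r. It predicts that A and B lie in short arithmetic progressions once |A|, |B| and p−|A+B| are all at least r+4. We prove this for large p when these three numbers are at least (2+ε)r. If two of them are at least 5r, the third need only be (1+ε)r, which is asymptotically best possible. The analogous statements hold in every compact connected abelian group. The proof applies the isoperimetric viewpoint to spaces of functions and constructs a Freiman homomorphism from linear relations among them.

## 1. Introduction

Hamidoune [1] studies the growth |X+S|−|X| and uses its minimizers to recover and extend the theorems of Cauchy–Davenport and Vosper. The main inverse problem in this line of work is the following.

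Let A, B ⊂ Z/pZ be nonempty, with A+B ≠ Z/pZ and |A+B| = |A|+|B|+r. Let s₁ ≤ s₂ ≤ s₃ be the numbers |A|, |B|, p−|A+B| in increasing order.

**The 3k−4 conjecture modulo p** (see [9]). If s₁ ≥ r+4, then

(∗) there are progressions P_A ⊃ A, P_B ⊃ B and P ⊂ A+B with a common difference such that |P_A| ≤ |A|+r+1, |P_B| ≤ |B|+r+1 and |P| ≥ |A|+|B|−1.

The main known cases are listed below, following [9]. We take |A| ≥ |B| and omit additive constants and lower bounds on |A| or p.

| Source | Summands | Bound on r/\|B\| | Density condition |
|---|---|---|---|
| Green–Ruzsa [4] | A=B | 1 | \|A\| < 96⁻¹⁰⁸p |
| Lev–Serra [6] | A=B | 0.7652 | \|A\| < 1.25·10⁻⁶p |
| Lev–Shkredov [5] | A=B | 0.59 | \|A\| < 0.0045p |
| Freiman [2], Rødseth [3] | A=B | 0.4 | \|A\| ≤ p/10.7 |
| Candela, González-Sánchez, Grynkiewicz [8] | A=B | 0.1368 | \|A+A\| ≤ 3p/4 |
| Grynkiewicz [9] | any | 0.0527 | \|A+B\| ≤ p−9r |
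| Grynkiewicz [9], after Serra–Zémor [7] | any | 0.01 | \|A+B\| ≤ p−r |

**Theorem 1.** Let ε > 0, let p ≥ p₀(ε) be prime, and suppose s₁ ≥ r+4. Then (∗) holds in each of the following cases:

- (a) s₁ ≥ (2+ε)r;
- (b) s₁ ≥ (1+ε)r and s₁+s₂ ≥ (6+ε)r.

In the terms of the table, (a) gives the constant 1/2−o(1) for arbitrary summands, under the condition |A+B| ≤ p−(2+o(1))r. Part (b) gives the constant 1/5 under the asymptotically optimal condition |A+B| ≤ p−(1+o(1))r. It also gives the optimal constant 1−o(1) when |A| and p−|A+B| are at least 5|B|.

For real numbers 0 < s₁ ≤ s₂ ≤ s₃ and g ≥ 0, consider the condition

**(H)** s₁ > 2g, or else s₁ > g and s₁+s₂ > 6g.

**Theorem 2.** Let G be a compact connected abelian group with Haar probability measure μ. Let A, B ⊂ G be compact, with μ(A+B) = μ(A)+μ(B)+g. Suppose that μ(A), μ(B), 1−μ(A+B) are positive and satisfy (H). Then there is a surjective character χ: G → T = R/Z such that χ(A) and χ(B) lie in arcs of lengths μ(A)+g and μ(B)+g.

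The inequality s₁ > g cannot be relaxed: take A = [0, 0.1] ∪ [0.35, 0.45] and B = [0, 0.01] in T. Inverse theorems for Kneser's inequality with g sufficiently small were proved by Tao [12], Christ and Iliopoulou [13], and, in the circle, Candela and de Roton [14].

**Corollary 3.** Let ε > 0, let p ≥ p₀(ε) be prime, and let A ⊂ Z/pZ.

1. If |A| ≤ 2p/7 and |A+A| ≤ min{(5/2−ε)|A|, 3|A|−4}, then A lies in a progression with |A+A|−|A|+1 terms.
2. If A is sum-free and |A| ≥ (2/7+ε)p, then a dilate of A lies in [|A|, p−|A|].

Here 2/7 = 0.2857…. The earlier thresholds for part 2 were 0.318 [11] and 0.313 [8].

The full conjecture is not proved here. For A=B of very small density, [4, 5, 6] allow larger doubling than Theorem 1 does.

**Method.** As in Tao's proof of the Cauchy–Davenport theorem [15], we replace sets by spaces of functions on the roots of unity. We then study the growth dim XW − dim W, a linear form of Hamidoune's function (compare [17]). Here X consists of two or three generic functions with prescribed zeros. The main lemma bounds this growth by linear functions of the number of zeros, with *integer* slopes. A dimension count shows that the slopes are less than 2, hence at most 1. This yields enough linear relations to write down a Freiman homomorphism.

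The symmetric language of trios comes from [18]. Step 2 of Lemma 7 adapts the descent argument of Grauert and Mülich [19]. The problem resembles the Eisenbud–Harris conjecture on points that impose few conditions on quadrics; an infinitesimal approach to that conjecture appears in [20].

## 2. Quoted results and the main proposition

We use the Cauchy–Davenport theorem, Kneser's inequality for connected groups, and the following results.

**(Q1) The 3k−4 theorem in Z** (Freiman, Lev–Smeliansky, Stanchescu, Bardaji–Grynkiewicz; see [9, Theorem 1.1]). If A, B ⊂ Z are finite and nonempty, |A+B| = |A|+|B|+r, and |A|, |B| ≥ r+4, then (∗) holds.

**(Q2) Chebotarëv's theorem** [15]. For prime n, every minor of the matrix (e^{2πijk/n}) is nonzero.

**(Q3) Green's removal lemma** [16]. For each θ > 0 there is δ > 0 with the following property. If x+y+z=0 has at most δp² solutions in A×B×C ⊂ (Z/pZ)³, then all solutions can be destroyed by deleting at most θp elements from each set.

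**(Q4)** [10, Theorem 21.8, with the constant corrected in [9]]. There is an absolute δ₀ > 0 such that the conjecture holds when p is large and r ≤ δ₀p.

We also use that a vector bundle E on P¹, over any field, is a sum of line bundles O(d), and that h⁰(E) ≥ χ(E) = deg E + rank E. Equality holds if all d ≥ −1.

A *trio* is a triple of nonempty sets with 0 ∉ A+B+C. Everything will follow from the next statement, whose hypotheses do not involve the number of arcs.

**Proposition 4.** Let (A,B,C) be a trio in T, each set a finite union of closed arcs of positive length. Suppose that their measures a, b, c satisfy (H) with g = 1−a−b−c. Then for some integer q ≥ 1, the dilates q·A, q·B, q·C lie in arcs of lengths a+g, b+g, c+g.

Sections 3–7 prove this. Order the sets so that a ≥ b ≥ c. Enlarging an arc of A slightly, we may assume a > b. This preserves (H) and does not increase the three target lengths. Choose m and a fixed η > 0 as follows:

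- If c > 2g, take **m = 1** and require c > 2g+20η.
- If c ≤ 2g, take **m = 2** and require c > g+20η and b+c > 6g+20η.

In both cases mc and a exceed 2g+20η.

For a large prime n, put A_n = {i ∈ Z/nZ : i/n ∈ A}, and define B_n and C_n likewise. A *run* is a maximal interval of consecutive residues. These sets have boundedly many runs, each of length ≫ n. All asymptotic notation refers to n → ∞, with the arcs, η, and the constant L below fixed.

**Proposition 5.** Fix L. For every large prime n there is D ∈ {B_n, C_n} with the following property. For every D₀ ⊂ D with 2 ≤ |D₀| ≤ L, there are functions f: A_n → Q and h: D₀ → Q such that f is nonconstant and f(i)+h(j) depends only on i+j.

## 3. Spaces of functions

Let Γ be the group of complex nth roots of unity, ω a generator, and ζ the coordinate function. For D ⊂ Z/nZ, let 𝓛(D) be the span of the functions ζ^j on Γ with j ∈ D. By (Q2), restriction from 𝓛(D) to a set Z ⊂ Γ has rank min(|D|,|Z|). Put

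U = 𝓛(A_n), V = 𝓛(B_n), W = 𝓛(C_n).

The trio condition gives

$$\sum_{Q\in\Gamma}(uvw)(Q)=0\qquad(u\in U,\ v\in V,\ w\in W).\tag{1}$$

For Z ⊂ Γ with |Z| < |A_n|, let U_Z be the subspace of U vanishing on Z. Its dimension k = |A_n|−|Z| is the *level* of Z. The standard set of level k is

Z_k = {ω, ω², …, ω^{|A_n|−k}}.

Let X = (x₀,…,x_m) be the *generic* element of U_Z^{m+1}. This means that its coordinates in a basis are independent indeterminates. We extend scalars to the field Ω that they generate over the complex numbers. The function x₀ has no zeros outside Z.

For **w** ∈ W^{m+1}, write X·**w** = Σ x_i w_i, and put XW = Σ x_i W. For Z = Z_k, define

t_W(k) = dim XW − dim W,

and define t_V(k) likewise. Specialization cannot increase rank, so these functions are nondecreasing in k. Moreover

$$0\le t_V(k),\,t_W(k)\le gn+k+O(1).\tag{2}$$

For the lower bound, (Q2) shows that multiplication by any nonzero element of U is injective on V and on W. For the upper bound, XW lies in the subspace of 𝓛(A_n+C_n) vanishing on Z. That subspace has dimension at most n−|B_n|−|Z| = |C_n|+gn+k+O(1).

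**Lemma 6.** Let x₀, x₁ be generic in U_Z, where Z has level k. Then

dim(x₀W+x₁W) ≥ |C_n| + min(k−1, |C_n|).

In every nonzero solution (w₀,w₁) ∈ W² of x₀w₀+x₁w₁ = 0, the function w₁ is nonzero somewhere on Z. The same statements hold for V and B_n.

*Proof.* Both claims are lower bounds on ranks, so it suffices to check them for one pair. Choose Z′ ⊃ Z with |Z′| = |A_n|−1. Take x₀ ≠ 0 vanishing on Z′, and x₁ ∈ U_Z equal to 1 on Z′∖Z. A solution is determined by w₁, which must vanish on the k−1 points of Z′∖Z. This proves the first claim. If w₁ also vanishes on Z, then w₁ = 0, because a > b, c. ∎

## 4. Integer slopes

For generic X ∈ U_Z^{m+1}, we consider three kinds of linear problem.

- **Problem W:** find **w** ∈ W^{m+1} with X·**w** = 0.
- **Problem V:** the same with V.
- **Problem (y,y′)**, for monomials y, y′ ∈ W: find (u,**w**,**w**′) ∈ U_Z × W^{m+1} × W^{m+1} with uy = X·**w** and uy′ = X·**w**′.

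For each problem, let N(k) be its solution space when Z = Z_k.

**Lemma 7.** Take a list of O(1) problems and an interval of length ηn in [ηn, (a−η)n]. For large n, the interval contains a level k such that, with Z = Z_k, each problem has a subspace N⁺ ⊂ N(k) and an **integer** ν with the following properties.

(a) dim N⁺ = dim N(k) − o(n).

(b) There is a constant k₀ such that dim N(k′) ≥ dim N⁺ + ν(k−k′) for every level k′ ≥ k₀.

(c) In Problem W, suppose w_i(Q) ≠ 0 for some **w** ∈ N⁺ and some Q ∈ Z. Then for every Q ∈ Z there is **w** with **w**, ζ**w** ∈ N⁺ and w_i(Q) = 1.

(d) If Problems W and (y,y′) are both listed, then N⁺_{(y,y′)} contains 0 ⊕ N⁺_W ⊕ N⁺_W.

(e) Suppose ν ≤ 1. Let Q ∈ Z and Ẋ ∈ U_{Z∖{Q}}^{m+1}. Then N⁺ has a subspace of codimension at most 1 whose elements extend to solutions modulo λ² when X is replaced by X+λẊ and Z by Z∖{Q}.

*Proof.* We first express the problems in terms of vector bundles of bounded rank.

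Suppose D ≠ Z/nZ has runs I = {l_I,…,l_I+d_I}. Put E_D = ⊕_I O(d_I) on P¹. A section is a tuple of polynomials p_I(ζ) of degree at most d_I. Identifying it with Σ ζ^{l_I}p_I gives H⁰(E_D) = 𝓛(D). Evaluation at Q ∈ Γ is a nonzero functional on the fibre at Q.

The sum of a run of A_n and a run of C_n lies in a single run of A_n+C_n. Hence multiplication is induced by a bundle map E_{A_n} ⊗ E_{C_n} → E_{A_n+C_n} whose nonzero entries are monomials. The same holds for B_n. We regard sections of E(−ℓ) as sections of E vanishing to order ℓ at ∞.

Let K_Z ⊂ E_{A_n} be the kernel of the evaluations at Z, so that H⁰(K_Z) = U_Z. Let k₀ be twice the number of runs of A_n, and consider only levels at least k₀. By (Q2), evaluation on Z is surjective on H⁰(E_{A_n}(−2)). So H¹(K_Z(−2)) = 0, and every summand of K_Z has degree at least 1.

Each problem is now given by a bundle map Φ. Its source S_Z is E_{C_n}^{m+1}, E_{B_n}^{m+1}, or K_Z ⊕ E_{C_n}^{2m+2}. Its solution space is H⁰(𝒩_Z), where 𝒩_Z = ker Φ.

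**Step 1: a degree formula.** Let ξ be the tuple of polynomials p_I representing x₀,…,x_m. In a splitting of K_Z, the section X is a tuple of independent generic polynomials. The tuple ξ is obtained from these by an invertible linear change over ℂ(ζ), so its entries are algebraically independent over ℂ(ζ). Thus

𝔽 = ℂ(ζ,ξ) ⊂ Ω(ζ)

is canonically the same field for every Z. It is the function field of the total space of E_{A_n}^{m+1}. The matrix of Φ has entries in 𝔽 and does not depend on Z.

An 𝔽-subspace Ψ of the kernel of this matrix determines a saturated subbundle Ψ_Z ⊂ 𝒩_Z for every Z. We claim that there are integers χ₀ and ν_Q ≥ −1, depending only on Ψ, such that

$$\chi(\Psi_Z)=\chi_0+\sum_{Q\in Z}\nu_Q.\tag{3}$$

Let e = dim Ψ; the case e = 0 is trivial. Scale the Plücker vector ψ of Ψ so that its coordinates lie in ℂ[ζ,ξ] and have no common factor. Then deg Ψ_Z is the sum of the orders of ψ, viewed as a rational section of Λ^e S_Z.

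The zero set of ψ in (ζ,ξ)-space has codimension at least 2. At each point outside Γ∪{∞}, the evaluation map X ↦ ξ is surjective. A dimension count shows that the generic section avoids this zero set at all such points. They therefore contribute nothing.

At Q ∈ Γ∪{∞}, choose local frames of K_Z and S_Z. Expand ψ in a local parameter, with coefficients that are polynomials in the fibre coordinates of K_Z^{m+1}. The value of X in that fibre is generic. Hence the order of ψ is the index of the first coefficient that is not identically zero. For given Ψ and Q, this depends only on whether Q ∈ Z. The same is true of whether a given evaluation functional vanishes on the fibre of Ψ_Z at Q, since the leading coefficient describes that fibre.

When Q is added to Z, the old fibre coordinates are regular functions of the new ones, so this substitution cannot lower the order. The bundle S_Z changes by colength at most 1, which lowers the order by at most 1. This proves (3).

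**Step 2: descent.** Suppose no summand of 𝒩_Z has degree ℓ−1. We claim that the sum of its summands of degree at least ℓ has the form Ψ_Z.

For each of the generic polynomials Σ c_iζ^i representing X in a splitting of K_Z, consider the derivations

∂/∂c_{i+1} − ζ ∂/∂c_i.

They annihilate 𝔽, and together they span all derivations of the purely transcendental extension Ω(ζ)/𝔽. Acting on coordinates, they commute with Φ. Since S_Z is defined over ℂ, they map H⁰(𝒩_Z(−ℓ)) into H⁰(𝒩_Z(−ℓ+1)).

By the assumption on degrees, these two spaces have the same span over Ω(ζ). That span is therefore stable under all the derivations. Its reduced row echelon basis is then annihilated by them, and so has entries in 𝔽. This proves the claim.

**Step 3: rotation invariance.** Let R = O(1) bound the sum of the ranks of the listed kernels, and put ℓ = ⌊√n⌋. For each problem and 1 ≤ i ≤ 2R+2, put

h_k(i) = h⁰(𝒩_{Z_k}(−iℓ)).

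These numbers are O(n). Specializing X, and imposing at most one further condition on u, gives h_{k−1}(i) ≥ h_k(i)−1. Sum the nonnegative numbers h_{k−1}(i)−h_k(i)+1 over the given interval. We find a level k such that, for all i and all listed problems,

$$h_{k-1}(i)=h_k(i)+O(1).\tag{4}$$

Write Z = Z_k and Z′ = Z_{k−1}. Choose i ≤ 2R+1 so that no summand of any listed 𝒩_Z or 𝒩_{Z′} has degree in [iℓ, (i+1)ℓ). By Step 2, the summands above this interval define subspaces Ψ for Z and Ψ′ for Z′.

We have ℓ·dim Ψ = h_k(i)−h_k(i+1), and similarly for Ψ′. Thus (4) gives dim Ψ = dim Ψ′. By (3) and (4),

h⁰(Ψ_{Z′}(−iℓ)) ≥ h_k(i)−1 ≥ h_{k−1}(i)−O(1).

All sections of 𝒩_{Z′}(−iℓ) lie in Ψ′_{Z′}(−iℓ), whose summands have degree at least ℓ. If Ψ did not contain Ψ′, one of these summands would meet Ψ_{Z′}(−iℓ) trivially. The left side would then be at most h_{k−1}(i)−ℓ, a contradiction. Hence Ψ = Ψ′.

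Rotation of ζ by ω acts on all our bundles by p_I(ζ) ↦ ω^{l_I}p_I(ωζ), and it respects multiplication. It preserves each problem, after rescaling **w** and **w**′ by constants in Problem (y,y′). So the subspace obtained from ωZ is the corresponding rotation of Ψ. But Z′ also arises from ωZ by adding one point. The preceding argument shows that this rotation of Ψ equals Ψ′ as well.

Thus Ψ is rotation invariant, and all the ν_Q in (3) equal a single integer ν.

**Step 4: conclusions.** Put N⁺ = H⁰(Ψ_Z), so that dim N⁺ = χ(Ψ_Z). The omitted summands have degree at most O(√n), which gives (a). Formula (3) gives (b).

By Step 1 and rotation invariance, evaluation of w_i is nonzero on the fibre of Ψ_Z either at every Q ∈ Z or at none. Since Ψ_Z(−1) is generated by its sections, (c) follows. Part (d) holds because the same degree threshold was used for all problems.

For (e), let X′ ∈ U_{Z∖{Q}}^{m+1}. Consider the linear system

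Φ_{X′}(σ) = 0, σ ∧ ψ(ζ,ξ(X′)) = 0, σ ∈ H⁰(S_{Z∖{Q}}).

Its coefficients are polynomials in X′. For generic X′, its solution space is H⁰(Ψ_{Z∖{Q}}), which has dimension at least dim N⁺−1 by (3). The same lower bound therefore holds over Ω(λ) for X′ = X+λẊ.

The solutions over the local ring Ω[λ]_{(λ)} form a direct summand of a free module. Their reductions at λ = 0 thus form a space of dimension at least dim N⁺−1.

It remains to check that these reductions lie in N⁺. They lie generically in Ψ, so only the condition u(Q) = 0 in Problem (y,y′) needs checking. It follows from uy = X·**w**, because X vanishes at Q and y does not. ∎

## 5. Choosing the level

Put t = max(t_V, t_W) if m = 1, and t = t_W if m = 2. We suppress integer parts. We use the following observation twice.

**Observation.** If k is given by Lemma 7 and t_W(k) ≤ 2k−ηn, then Problem W has ν ≤ 1. The same holds for V.

Indeed, dim N(k) = m|C_n|−t_W(k). If ν ≥ 2, then (a) and (b) give dim N(k₀) ≥ m|C_n|+ηn−o(n). This contradicts t_W(k₀) ≥ 0.

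Let κ be the least positive multiple of η such that

t((κ+η)n) < (2κ−η)n.

By (2), κ ≤ g+3η. By minimality, or trivially if κ = η, we have t(κn) ≥ (2κ−3η)n. If m = 1, interchange B and C if necessary so that

$$t_W(\kappa n)\ge(2\kappa-3\eta)n.\tag{5}$$

This is harmless, since for m = 1 we use only that b and c lie between 2g+20η and a. We will prove Proposition 5 with D = C_n.

Apply Lemma 7 in [κn, (κ+η)n] to Problem W, and also to Problem V if m = 1. At the resulting level k₁, we have t(k₁) < (2κ−η)n ≤ 2k₁−ηn. The slopes are therefore at most 1. By (a) and (b), every level k ≥ k₁ satisfies

$$t(k)\le t(k_1)+k-k_1+o(n)\le k+(\kappa-\eta)n+o(n).\tag{6}$$

Now fix D₀ ⊂ C_n, and let Y = {ζ^j : j ∈ D₀}. Apply Lemma 7 again, to Problem W and all Problems (y,y′) with y, y′ ∈ Y, in the interval

$$(2g-\kappa+8\eta)n\le k\le(2g-\kappa+9\eta)n.\tag{7}$$

**From now on k is the resulting level, Z = Z_k, and X is generic for Z.** We have (κ+2η)n ≤ k ≤ (2g+8η)n. So (6) gives

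$$t(k)\le(2g+8\eta)n+o(n),\qquad t(k)\le 2k-\eta n.\tag{8}$$

In particular, Problem W has ν ≤ 1.

Each Problem (y,y′) also has ν ≤ 1. To see this, count unknowns and equations as in (2):

dim N(k) ≥ k+2(m+1)|C_n|−2(|C_n|+gn+k)−O(1) = 2m|C_n|−2gn−k−O(1).

At level κn, project the solution space to u and use (5):

dim N(κn) ≤ κn+2(m|C_n|−t_W(κn)) ≤ 2m|C_n|−(3κ−6η)n.

If ν ≥ 2, then (a), (b) and these two bounds give k ≤ (2g−κ+6η)n+o(n). This contradicts (7).

**Lemma 8.** For Q ∈ Z, choose u_Q ∈ U whose restriction to Z is the indicator of Q. There are functions τ_Q ∈ u_QW with the following properties.

1. τ_Q(Q) = 1 and (ζ−Q)τ_Q ∈ XW.
2. For each pair y, y′ ∈ Y there is e_Q ∈ U, equal to u_Q on Z, such that e_Qw ≡ w(Q)τ_Q (mod XW) for w = y, y′.

*Proof.* By (8) and mc > 2g+20η, the space N⁺_W is nonzero. A nonzero element has a coordinate w_i that does not vanish identically on Z. For m = 1 this is Lemma 6. For m = 2 it follows from (Q2), because a−2g−8η > 4g−c ≥ c implies |Z| > |C_n|.

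By (c), for each Q ∈ Z there is **w**^Q with **w**^Q, ζ**w**^Q ∈ N⁺_W and w_i^Q(Q) = 1. Put τ_Q = u_Qw_i^Q. Let Ẋ have u_Q in position i and zeros elsewhere.

Apply (e) to Problem W. An element **w** that extends satisfies u_Qw_i ∈ XW, and hence w_i(Q) = 0. So the subspace in (e) is exactly the hyperplane w_i(Q) = 0 of N⁺_W. This hyperplane contains (ζ−Q)**w**^Q, which proves part 1.

Now apply (e) to Problem (y,y′). By (d), some nonzero element (0, z**w**^Q, z′**w**^Q) with z, z′ ∈ Ω extends. The coefficient of λ gives u̇ ∈ U_{Z∖{Q}} with

u̇y ≡ zτ_Q, u̇y′ ≡ z′τ_Q (mod XW).

Evaluating at Q gives z = u̇(Q)y(Q) and z′ = u̇(Q)y′(Q). Thus u̇(Q) ≠ 0, and we take e_Q = u̇/u̇(Q). ∎

Put V⁻ = 𝓛(B_n∩(B_n−1)). This space has codimension O(1) in V, and ζV⁻ ⊂ V.

**Lemma 9.** There are v₀,…,v_m ∈ V⁻ and P ∈ Z such that v₀(P) ≠ 0 and v_i = x_iv₀/x₀ on Γ∖Z.

*Proof.* Consider the space of pairs (v₀,v₁) ∈ (V⁻)² with x₀v₁ = x₁v₀. By Lemma 6, every nonzero pair has v₀(P) ≠ 0 for some P ∈ Z.

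If m = 1, this space has dimension at least bn−t_V(k)−O(1), which is positive by (8).

If m = 2, its dimension is at least (b−g)n−k−O(1), by (2). For each such pair, (1) shows that x₂v₀/x₀ is orthogonal to x₀W+x₁W under summation over Γ∖Z. The orthogonal complement of x₀W+x₁W contains the restriction of V⁻, and that restriction is injective. By Lemma 6, its codimension in the complement is at most

gn+k−min(k,cn)+O(1).

So the pairs for which a suitable v₂ exists form a space of dimension at least

(b−2g)n−2k+min(k,cn)−O(1) ≥ (b+c−6g−16η)n−O(1) > 0.

Here we used k ≤ (2g+8η)n and c ≤ 2g. ∎

## 6. Construction of the homomorphism

We now prove Proposition 5. For a function φ on Γ, put

$$\langle\varphi\rangle=\sum_{Q\in\Gamma\setminus Z}\varphi(Q)\,\frac{v_0(Q)}{x_0(Q)}.$$

Since v_i and ζv_i lie in V, equation (1) gives

$$\langle\varphi\tau\rangle=0\quad\text{if }\tau\in XW\text{ and }\varphi\in U+\zeta U\text{ vanishes on }Z.\tag{9}$$

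In the rest of this section, Q ranges over Z∖{P}. Define

$$\alpha_Q=\frac{\langle u_Q(\zeta-P)\tau_P\rangle}{Q-P},\qquad F(u)=\langle u\tau_P\rangle-\sum_Q\alpha_Q\,u(Q)\quad(u\in U).$$

By (1), F(x₀) = −v₀(P) ≠ 0, whereas x₀(P) = 0. So **F is not a multiple of evaluation at P.**

Fix y, y′ ∈ Y. Take e_P and the e_Q from Lemma 8, and let w be y or y′. Put

H(w) = ⟨e_P²w⟩ − 2w(P)F(e_P).

This value does not depend on the pair containing w. Indeed, suppose e′_P comes from another such pair, and let z = e′_P−e_P ∈ U_Z. By (9),

⟨(e′_P²−e_P²)w⟩ = ⟨z(e′_P+e_P)w⟩ = 2w(P)⟨zτ_P⟩ = 2w(P)F(z).

Next put ẽ_Q = (ζ−P)e_Q/(Q−P). This function lies in U+ζU and restricts on Z to the indicator of Q. Since (ζ−P)τ_P ∈ XW, equation (9) gives

⟨ẽ_Qτ_P⟩ = α_Q.

Since (ζ−P)e_P vanishes on Z and e_Qw ≡ w(Q)τ_Q, it also gives

⟨ẽ_Qe_Pw⟩ = β_Qw(Q), where β_Q = ⟨(ζ−P)e_Pτ_Q⟩/(Q−P).

For any u ∈ U, the function

φ = u − u(P)e_P − Σ_Q u(Q)ẽ_Q

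lies in U+ζU and vanishes on Z. Therefore

⟨φe_Pw⟩ = w(P)⟨φτ_P⟩ = w(P)(F(u)−u(P)F(e_P)).

Expanding the left side and rearranging, we obtain

$$w(P)F(u)+u(P)H(w)=\langle e_P\,uw\rangle-F(e_P)\,(uw)(P)-\sum_Q\beta_Q\,(uw)(Q).\tag{10}$$

For the fixed pair y, y′, the right side depends only on the product uw.

Put f(i) = P^{−i}F(ζ^i) and h(j) = P^{−j}H(ζ^j). If i+j = i′+j′, then (10) for the pair ζ^j, ζ^{j′} gives

f(i)+h(j) = f(i′)+h(j′).

The function f is nonconstant, because F is not a multiple of evaluation at P. These equations have rational coefficients, so they also have a rational solution with f nonconstant. This proves Proposition 5. ∎

## 7. Proof of Proposition 4

Call a pair D, E ⊂ Z/pZ *rectifiable* if there are integer sets D̃, Ẽ and a residue d ≠ 0 such that x ↦ dx mod p maps D̃, Ẽ and D̃+Ẽ bijectively onto D, E and D+E.

The *defect* of a trio in Z/pZ is r = p−|A|−|B|−|C|. Call the trio *structured* if each of its sets S lies in a progression with at most |S|+r+1 terms, all with a common difference.

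**Lemma 10.** Suppose all three sets of a trio have at least r+4 elements. If one pair is rectifiable, the trio is structured. If the trio is structured, every pair is rectifiable.

*Proof.* If A, B is rectifiable, apply (Q1) to the integer model. This gives the progressions for A and B. It also gives a progression with |A|+|B|−1 terms inside A+B. The complement of that progression has |C|+r+1 terms and contains −C.

Conversely, in a structured trio any two of the progressions have fewer than p terms in total, so their sum does not wrap around. ∎

Take D from Proposition 5. Choose D₀ ⊂ D of bounded size that contains the endpoints of every run and two consecutive residues. Arrange that the gaps of D₀ within each run are less than half the length of the shortest run of A_n. Let f and h be given by Proposition 5.

The two consecutive residues show that f is affine, with one common slope, on every run of A_n. Comparing neighbouring elements of D₀ shows that h has that same slope on each run of D. Extend h affinely to D.

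Any pair (i,j) ∈ A_n×D can be moved within its two runs to a pair (i+d, j−d) with j−d ∈ D₀. This changes neither i+j nor f(i)+h(j). Hence f(i)+h(j) depends only on i+j throughout A_n×D.

*The slope is not zero.* Suppose it is. Then f has M₁ ≥ 2 level sets A_i and h has M₂ ≥ 1 level sets D_j, with M₁, M₂ = O(1). Order them by value. Along a monotone lattice path from (1,1) to (M₁,M₂), the sets A_i+D_j are disjoint.

A uniformly random such path visits each value of i on average 1+(M₂−1)/M₁ times, and similarly for j. Averaging the Cauchy–Davenport inequality along the path gives

$$|A_n+D|\ge|A_n|+|D|+\frac{M_2-1}{M_1}|A_n|+\frac{M_1-1}{M_2}|D|-O(1).$$

The two fractions have sum at least 1, so the right side is at least |A_n|+2|D|−O(1). But |A_n+D| ≤ |A_n|+|D|+gn+O(1), and b, c > g. This is a contradiction.

*Rectification.* Normalize the slope to 1, and represent each run by an interval of integers in [0,2n). On runs I and J, write

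f(i) = i+nf_I, h(j) = j+nh_J.

The required property of f and h is the system

f_I+h_J−f_{I′}−h_{J′} = (i′+j′−i−j)/n whenever i+j ≡ i′+j′ (mod n).

It has boundedly many unknowns, and its right sides are bounded integers. Only finitely many such systems exist. We can therefore replace our solution by one with a bounded common denominator M.

Then Mf and Mh are integer-valued, and they are congruent to Mi and Mj modulo n. So they rectify A_n, D. By Lemma 10, the trio (A_n,B_n,C_n) is structured.

The common difference in the integer model divides M, because two values of Mf differ by M. Hence dilation by a bounded integer q ≥ 1 puts A_n, B_n, C_n in intervals of lengths (a+g)n+O(1), (b+g)n+O(1) and (c+g)n+O(1).

Let n → ∞ along a subsequence on which q is constant and the rescaled intervals converge. This proves Proposition 4. ∎

## 8. Proofs of the main results

**Proof of Theorem 1.** By (Q4), we may assume r > δ₀p. Let C be the complement of −(A+B). Then (A,B,C) is a trio of defect r, and (∗) says that it is structured.

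Choose θ > 0 small in terms of εδ₀, and let δ be given by (Q3). Write Â for the unnormalized Fourier transform of the indicator of A. By Parseval's identity, at most 4/δ² frequencies j satisfy |Â(j)| > δp/2. For large p, Dirichlet's theorem gives d ≠ 0 with |e^{2πijd/p}−1| ≤ δ for all these frequencies.

The equation x+y+z = 0 has no solutions in A×B×C. By Fourier inversion and Cauchy–Schwarz, each equation x+y+z = ±d has at most

p·max_j |Â(j)| |e^{2πijd/p}−1| ≤ δp²

solutions. Dilate so that d = 1, and apply (Q3) twice, translating one set each time. After deleting at most 2θp elements from each set, we obtain A′, B′, C′ whose sum avoids −1, 0 and 1.

For small θ, every trio between (A′,B′,C′) and (A,B,C) satisfies (H) after division by p. Its sizes also exceed its defect by at least 4.

Replace each element x of A′, B′, C′ by the closed arc of length 1/p centred at x/p. This gives a trio in T, to which Proposition 4 applies. The resulting q is not divisible by p, since otherwise the dilate of a single arc would cover T. Hence (A′,B′,C′) is structured.

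Now restore A, B and C one at a time. At each step the unchanged pair is rectifiable, so the new trio is structured, by Lemma 10. ∎

**Proof of Theorem 2.** Condition (H) implies s₁+g < 1/2. If a character maps a set of measure s₁ into an arc of length s₁+g, then the corresponding Fourier coefficient of the set has modulus at least

2θ := s₁ cos(π(s₁+g)) > 0.

We first extend Proposition 4 to trios in T^d whose sets are finite unions of closed cubes. Pull the trio back along

φ_N(x) = (x, Nx, …, N^{d−1}x),

and discard isolated points. These curves equidistribute as N → ∞. So Proposition 4 applies for large N and gives multipliers q_N.

Approximate the indicator of the smallest set, with mean error less than θ, by a fixed trigonometric polynomial. By equidistribution and the Fourier bound above, x ↦ q_Nx equals χ∘φ_N for one of the finitely many characters χ in this polynomial. Pass to a subsequence on which χ is constant and the arcs converge. Since the curves become dense, χ maps the three sets into the limiting arcs. It is nontrivial because q_N ≠ 0.

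A general G is an inverse limit of tori. Let C be the open complement of −(A+B). Take compact subsets of C with measures tending to μ(C), and then take small neighbourhoods of these and of A and B. This gives trios (A_N,B_N,C_N), pulled back from finite unions of cubes in torus quotients, such that A ⊂ A_N, B ⊂ B_N, and the three indicators converge in L¹ to those of A, B, C.

For large N, the resulting characters χ_N have Fourier coefficient of modulus at least θ on the smallest of A, B, C. By Parseval's identity there are only finitely many such characters. Pass to a subsequence on which χ_N is constant and the arcs converge. A nontrivial character of a compact connected group is surjective, so the theorem follows. ∎

**Proof of Corollary 3.** In part 1, we have r ≤ (1/2−ε)|A| and p−|A+A| ≥ |A| ≥ r+4. So Theorem 1(a) applies.

In part 2, A+A is disjoint from A. Hence s₁ = |A| and r ≤ p−3|A|, and Theorem 1(a) applies again. After dilation, A lies in an interval of ℓ ≤ p−2|A|+1 < 3|A|/2 consecutive residues.

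We finish with a standard observation, used for this problem by Lev: every integer d with 0 < d < |A| lies in A−A. Suppose not, and split the interval into classes modulo d. If ℓ ≥ 2d, each class has at least two elements, and A contains at most two thirds of each. This gives |A| ≤ 2ℓ/3. If ℓ < 2d, then A contains at most one element of each class, giving |A| ≤ d. Both are contradictions.

A sum-free set is disjoint from its difference set, so A ⊂ [|A|, p−|A|]. ∎

## References

1. Y. O. Hamidoune, *Some additive applications of the isoperimetric approach*, Ann. Inst. Fourier 58 (2008).
2. G. A. Freiman, *Inverse problems in additive number theory. Addition of sets of residues modulo a prime*, Dokl. Akad. Nauk SSSR 141 (1961).
3. Ø. J. Rødseth, *On Freiman's 2.4-theorem*, Skr. K. Nor. Vidensk. Selsk. (2006).
4. B. Green and I. Z. Ruzsa, *Sets with small sumset and rectification*, Bull. London Math. Soc. 38 (2006).
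5. V. F. Lev and I. D. Shkredov, *Small doubling in prime-order groups: from 2.4 to 2.6*, arXiv:1912.03483.
6. V. F. Lev and O. Serra, *Towards 3n−4 in groups of prime order*, Electron. J. Combin. (2023).
7. O. Serra and G. Zémor, *Large sets with small doubling modulo p are well covered by an arithmetic progression*, Ann. Inst. Fourier 59 (2009).
8. P. Candela, D. González-Sánchez and D. J. Grynkiewicz, *On sets with small sumset and m-sum-free sets in Z/pZ*, arXiv:1909.07967.
9. D. J. Grynkiewicz, *The 3k−4 theorem modulo a prime: high density for A+B*, arXiv:2402.15028.
10. D. J. Grynkiewicz, *Structural Additive Theory*, Springer, 2013.
11. J.-M. Deshouillers and V. F. Lev, *Refined bound for sum-free sets in groups of prime order*, arXiv:0705.4536.
12. T. Tao, *An inverse theorem for an inequality of Kneser*, arXiv:1711.04337.
13. M. Christ and M. Iliopoulou, *Inequalities of Riesz–Sobolev type for compact connected Abelian groups*, arXiv:1808.08368.
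14. P. Candela and A. de Roton, *On sets with small sumset in the circle*, arXiv:1709.04501.
15. T. Tao, *An uncertainty principle for cyclic groups of prime order*, Math. Res. Lett. 12 (2005).
16. B. Green, *A Szemerédi-type regularity lemma in abelian groups, with applications*, Geom. Funct. Anal. 15 (2005).
17. C. Bachoc, O. Serra and G. Zémor, *An analogue of Vosper's theorem for extension fields*, Math. Proc. Cambridge Philos. Soc. 163 (2017).
18. T. Boothby, M. DeVos and A. Montejano, *A new proof of Kemperman's theorem*, Integers 15 (2015).
19. C. Okonek, M. Schneider and H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.
20. J. Rathmann, *An infinitesimal approach to a conjecture of Eisenbud and Harris*, arXiv:1604.06069.
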